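# A sharp finite de Finetti theorem for log-concave exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition $n$ i.i.d. log-concave random vectors in $\mathbb R^d$ on their sum. We show that the total variation distance between the first $k\ge2$ of them and the corresponding tilted product law is of exact order $\min\{1,\sqrt d\,k/n\}$. The constants do not depend on the density, the dimension or the value of the sum. For a suitable tilt, the maximal density ratio is always at most $(1-k/n)^{-5d}$. It equals $(1-k/n)^{-d/2}(1+O(d/(n-k)))$ once $n-k\ge Cd$. We also show that the saddlepoint approximation has relative error $O(d/n)$, which is optimal.

## 1. Introduction

### 1.1 The problem

Diaconis and Freedman [DF87] collected "a dozen de Finetti-style results in search of a theory". In each, the first $k$ of $n$ variables, conditioned on a sufficient statistic, are within $O(k/n)$ of a product law. Dümbgen, Samworth and Wellner [DSW] strengthened several of these to bounds on the maximal ratio
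$$\rho(Q,P)=\sup_A Q(A)/P(A).$$
Their bounds repeatedly take the form $(1-\delta)^{-1/2}$ with $\delta\approx k/n$. Both papers compute with explicit densities. We give a general theorem for all log-concave families in all dimensions.

Let $X_1,X_2,\dots$ be i.i.d. with a log-concave density $f$ on $\mathbb R^d$. Let $f_m$ be the density of $S_m=X_1+\dots+X_m$, and put $M_m=\sup f_m$. Fix $1\le k<n$ and a point $s$ in the interior of the support of $f_n$. The law $Q_{n,k,s}$ of $(X_1,\dots,X_k)$ given $S_n=s$ has density
$$r(x_1+\dots+x_k)\prod_{i\le k}f(x_i),\qquad r(y)=\frac{f_{n-k}(s-y)}{f_n(s)}.\tag{1}$$

Put $\Lambda(\theta)=\log\mathbb E e^{\theta\cdot X_1}$. The *tilts* of $f$ are the densities $f^\theta(x)=e^{\theta\cdot x-\Lambda(\theta)}f(x)$ with $\Lambda(\theta)<\infty$. Tilting commutes with convolution and does not change $Q_{n,k,s}$. We use two tilts:

- the **mean tilt**, for which $s$ is the mean of $f_n^\theta$;
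- a **mode tilt**, for which $s$ is a mode (a maximizer) of $f_n^\theta$.

Both exist (Sections 2 and 3), and neither depends on $k$.

### 1.2 Results

Throughout, $c$ and $C$ denote positive universal constants.

**Theorem 1.** *Let $f,d,n,k,s$ be as above and $Q=Q_{n,k,s}$. Let $P$ be the mean tilt or a mode tilt.*

**(a)** *$d_{\rm TV}(Q,P^{\otimes k})\le C\sqrt d\,k/n$. If $\sqrt d\,k/n\le c$, the same bound holds for $\|dQ/dP^{\otimes k}-1\|_{L^4(P^{\otimes k})}$.*

**(b)** *If $k\ge2$, then $d_{\rm TV}(Q,P^{\otimes k})\ge c\min\{1,\sqrt d\,k/n\}$.*

**(c)** *For a mode tilt,*
$$\rho(Q,P^{\otimes k})\le(1-k/n)^{-5d}.$$
*For the mean tilt this holds with $C$ in place of $5$, provided $n\ge C\sqrt d$.*

**(d)** *If $n-k\ge Cd$, then*
$$\big|(1-k/n)^{d/2}\rho(Q,P^{\otimes k})-1\big|\le \frac{Cd}{n-k}.$$

Thus (a) is sharp for every density and every value of the sum. The restriction $k\ge2$ in (b) is needed: if $f$ is uniform on $[-1,1]$, then $Q_{2,1,0}=P$.

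**Theorem 2.** *Let $f$ be log-concave on $\mathbb R^d$, with mean $\mu$ and covariance $\Sigma$.*

**(a)** *If $n\ge C\sqrt d$, every mode $z$ of $f_n$ satisfies $|\Sigma^{-1/2}(z-n\mu)|\le C\sqrt d$.*

**(b)** *If $n\ge Cd$, then at every interior point $s$ of the support of $f_n$, with $\nabla\Lambda(\theta)=s/n$,*
$$f_n(s)=\frac{e^{n\Lambda(\theta)-\theta\cdot s}}{\sqrt{\det(2\pi n\nabla^2\Lambda(\theta))}}\,(1+E),\qquad |E|\le \frac{Cd}{n}.$$

Products of exponential densities show that both orders are optimal. For them the distance in (a) is $\sqrt d$, and $\log(1+E)\sim-d/(12n)$.

### 1.3 Previous results

*Conditional limit theorems.* For a fixed family on the line, Zabell [Z] obtained the rate $O(1/n)$ for $k=1$. Diaconis and Freedman [DF88] found the exact asymptotics, a constant times $k/n$, as $k\to\infty$ and $k/n\to0$, under regularity conditions. Dembo and Zeitouni [DZ] treated growing $k$ for multivariate statistics. These results do not need log-concavity, but they are asymptotic, with the family and the dimension fixed.

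*Growing dimension.* Csiszár's entropy method [Cs] leads to bounds of order $\sqrt{dk/n}$. The inequality $d_{\rm TV}\le1-1/\rho$ used in [DSW] can give no better than $dk/n$, even for Gaussians. Both require $n\gg dk$. The true threshold $n\gg\sqrt d\,k$ was known in explicit models, notably corners of Haar orthogonal matrices [JM, St]. To my knowledge, no general theorem reached it. Theorem 1(a) allows $n$ to be much smaller than $d$, where $S_n$ need not be close to Gaussian in total variation.

*Saddlepoint approximation.* Katsevich [K] proved relative error $O(d^2/n)$, improving the generic rate $O(d^4/n)$ of Tang and Reid. His class includes log-concave densities. For these, Theorem 2(b) gives the optimal rate.

Our one deep input is the Kannan–Lovász–Simonovits (KLS) inequality, recently proved in [BKL] using a criterion of Song and Zhang. The explicit bound in Theorem 1(c) does not use it. Lattice distributions are not treated here.

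### 1.4 Outline

We first prove $M_{n-1}/M_n\le e^{Cd/n}$ by an elementary argument. The main step is then a self-improvement. Suppose that, for all tilts, the mode of $S_n$ is near its mean. Convex duality shows that $\log f_{n-k}$ has a small gradient near the mean. A Stein identity for a block of $k$ variables then shows that the mode is closer to the mean than assumed. Finally, we carry the estimate from the Gaussian to any log-concave density by a continuous deformation.

## 2. Tools

A density is *isotropic* if it has mean $0$ and covariance $I$. We use the following standard facts about log-concave densities [BGVV, BN, CW, F].

**(F1)** Log-concavity is preserved by affine maps, tilts, marginals and convolution. A log-concave density is bounded and decays exponentially, and $f_m$ is continuous for $m\ge2$. The set $\{\Lambda<\infty\}$ is open, and $\nabla\Lambda$ maps it bijectively onto the interior of the support of $f$.

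**(F2)** The entropy satisfies $-\log M_1\le h(X_1)\le d-\log M_1$. Also $f(\mathbb EX_1)\ge e^{-d}M_1$.

**(F3)** Polynomials of degree at most two satisfy $\|p\|_4\le C\|p\|_2$.

**(F4)** There is a universal $c_0\in(0,1]$ such that, for isotropic $f$ and $|\eta|\le3c_0$, we have $\Lambda(\eta)<\infty$ and $\frac12I\preceq\nabla^2\Lambda(\eta)\preceq2I$. This follows from the uniform exponential tails of one-dimensional marginals.

**KLS inequality** [BKL, Theorem 1.1]. *There is a universal $\kappa$ such that $\operatorname{Var}g(X)\le\kappa\,\mathbb E|\nabla g(X)|^2$ for every isotropic log-concave $X$ and every locally Lipschitz $g$ with $g(X)\in L^2$.*

Applying this to $g$ and to $(g-\mathbb Eg)^2$ gives
$$\|g-\mathbb Eg\|_4\le C\|\nabla g\|_4.\tag{2}$$
A Poincaré inequality implies exponential concentration (Gromov–Milman). Since $S_k/\sqrt k$ is isotropic and log-concave when $f$ is,
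$$\mathbb P(|S_k|\ge t)\le Ce^{-ct/\sqrt k}\qquad(t\ge2\sqrt{kd}).\tag{3}$$

The next lemma is the Stein kernel argument of Courtade, Fathi and Pananjady [CFP].

**Lemma 3.** *If $f$ is isotropic and log-concave, $|v|=1$, and $g$ is Lipschitz, then*
$$\big|\mathbb E[(v\cdot S_k)g(S_k)]-k\,\mathbb E\,\partial_vg(S_k)\big|\le\sqrt{\kappa k}\,\|\nabla g(S_k)\|_2 .$$

*Proof.* KLS gives $|\mathbb E[(v\cdot X_1)g(X_1)]|\le\sqrt\kappa\|\nabla g(X_1)\|_2$. By the Riesz representation theorem there is a vector field $\tau$ with $\mathbb E|\tau(X_1)|^2\le\kappa$ and
$$\mathbb E[(v\cdot X_1)g(X_1)]=\mathbb E[\tau(X_1)\cdot\nabla g(X_1)]$$
for all Lipschitz $g$. Linear $g$ give $\mathbb E\tau(X_1)=v$. By independence, the difference in the lemma equals $\mathbb E\big[\sum_{i\le k}(\tau(X_i)-v)\cdot\nabla g(S_k)\big]$. Apply Cauchy–Schwarz. ∎

## 3. The maximum of a convolution power

**Proposition 4.** *For every log-concave density and all $1\le m\le n$,*
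$$M_n\le M_m\le(n/m)^{5d}M_n.$$

For even densities this follows, with exponent $d$, from the peakedness theorem of Olkin and Tong [OT]. We need it for all tilts, so we cannot assume symmetry.

*Proof.* The first inequality is clear. For the second it suffices to treat $m=n-1$. By convolving $f$ with a Gaussian of vanishing variance, we may assume that $f$ is positive and smooth with bounded gradient.

*Step 1: doubling.* Let $Y$ be the average of two independent copies of $S_j$. By Gibbs' inequality, convexity of $-\log f_j$ and (F2),
$$-\log(2^dM_{2j})\le h(Y)\le-\mathbb E\log f_j(Y)\le h(S_j)\le d-\log M_j.$$
The entropy comparison is due to Cover and Zhang. Hence $M_j\le(2e)^dM_{2j}$.

*Step 2: relative entropy.* Let $s$ be a mode of $f_n$, and let $D_j$ be the relative entropy of $Q_{n,j,s}$ with respect to $f^{\otimes j}$. Superadditivity, as in [Cs], gives $jD_1\le D_j$. For $j=\lfloor n/2\rfloor$, formula (1) and Step 1 give $D_j\le\log(M_{n-j}/M_n)\le d\log(2e)$. So
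$$D_1\le \frac{d\log(2e)}{\lfloor n/2\rfloor}.$$

*Step 3: from entropy to the maximum.* By exchangeability,
$$\int f(x)f_{n-1}(z-x)\,dx=f_n(z),\qquad\int xf(x)f_{n-1}(z-x)\,dx=\frac zn f_n(z).$$
Take the gradient of the first identity and the divergence of the second at $z=s$, where $\nabla f_n=0$. With $X\sim Q_{n,1,s}$ and $\zeta=\nabla\log f_{n-1}(s-X)$, we obtain
$$\mathbb E\zeta=0,\qquad \mathbb E[X\cdot\zeta]=d/n.$$
By concavity, for every $y$,
$$\log f_{n-1}(y)\le\log f_{n-1}(s-X)+\zeta\cdot(y-s+X).$$
Take expectations, in the manner of Fradelizi [F]. Since $\mathbb E\log f_{n-1}(s-X)=\log M_n+D_1$,
$$\log\frac{M_{n-1}}{M_n}\le d\Big(\frac1n+\frac{\log(2e)}{\lfloor n/2\rfloor}\Big)\le5d\log\frac n{n-1}.$$
The last inequality is checked directly for $n=2,3$. For $n\ge4$, use $\lfloor n/2\rfloor\ge\frac37(n-\frac12)$ and $\log\frac n{n-1}\ge(n-\frac12)^{-1}$. ∎

**Existence of a mode tilt.** Let $-\theta$ be a supergradient of $\log f_n$ at $s$. Then $e^{\theta\cdot z}f_n(z)$ attains its maximum $B$ at $z=s$. For $0\le t<1$ we have $e^{t\theta\cdot z}f_n(z)\le B^tf_n(z)^{1-t}$, so $\Lambda(t\theta)<\infty$. Proposition 4 for $f^{t\theta}$ gives
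$$e^{\Lambda(t\theta)}\sup_z e^{t\theta\cdot z}f_{n-1}(z)\le2^{5d}B^tM_n^{1-t}.$$
Thus $\Lambda(t\theta)$ stays bounded above as $t\uparrow1$. By Fatou's lemma $\Lambda(\theta)<\infty$, and $f^\theta$ is a mode tilt.

**Proof of the first assertion of Theorem 1(c).** Replace $f$ by the mode tilt. Then (1) and Proposition 4 give $\rho\le M_{n-k}/M_n\le(1-k/n)^{-5d}$. ∎

## 4. Self-improvement

Fix $n$ and put $\varepsilon=\sqrt d/n$. Define
$$H_m(\eta)=\log\sup f_m^\eta,\qquad L_m(\eta)=\sup_z\{\eta\cdot z+\log f_m(z)\}=m\Lambda(\eta)+H_m(\eta).$$
Thus $L_m$ is the Legendre transform of $-\log f_m$. For isotropic $f$ and $\delta\ge0$, consider the condition
$$|H_n(\eta)-H_n(0)|\le n\delta|\eta|+\frac dn\qquad\text{for all }|\eta|\le c_0.\tag{$\star_\delta$}$$
The slack $d/n$ will make this condition stable under small perturbations of $f$.

Put $a=c_0/128$, and let $\Pi$ be the nearest-point projection onto the ball $\{|y|\le an\}$.

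**Lemma 5.** *There is a universal $c_1>0$ with the following property. Let $f$ be isotropic and log-concave and satisfy $(\star_\delta)$. Let $k\ge1$ and $\beta=\delta+\sqrt k\,\varepsilon$, and assume $\sqrt k\,\beta\le c_1$. Then:*

**(i)** *Every mode $s$ of $f_n$ satisfies $|s|\le13n\beta$.*

**(ii)** *If $m\in\{n-k,n\}$ and $|y|\le2an$, then $f_m(y)>0$ and every supergradient of $\log f_m$ at $y$ has norm at most $32(\beta+|y|/n)$.*

**(iii)** *If $|s|\le13n\beta$, then $f_n(s)\ge e^{-Cn\beta^2}M_n$. Moreover, let $r$ be as in (1) and put $\tilde r(y)=f_{n-k}(\Pi(s-y))/f_n(s)$. With norms taken under the law of $S_k$,*
$$\|r-\tilde r\|_4\le C\sqrt k/n,\qquad\|\nabla\tilde r\|_4\le C\beta,\qquad\|r-1\|_4\le C\sqrt k\,\beta.$$

*Proof.* The constants $c,C$ below do not depend on $c_1$, which we take small enough for each step. Note that $\sqrt{kd}/n\le\beta\le c_1$ and $k/n\le c_1$. In particular $m\ge n/2\ge2$.

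Proposition 4, applied to $f^\eta$, gives $0\le H_m(\eta)-H_n(\eta)\le10kd/n\le10n\beta^2$. Hence, for $|\eta|\le c_0$,
$$|H_m(\eta)-H_m(0)|\le n\beta|\eta|+11n\beta^2.$$
By (F4), $|\eta|^2/4\le\Lambda(\eta)\le|\eta|^2$. Using $\beta|\eta|\le|\eta|^2/16+4\beta^2$, we get
$$\frac{|\eta|^2}{16}-15\beta^2\le\frac{L_m(\eta)-L_m(0)}n\le|\eta|^2+\beta|\eta|+11\beta^2.\tag{4}$$

(i) A mode satisfies $\eta\cdot s\le L_n(\eta)-L_n(0)$. Take $\eta$ of length $\beta$ in the direction of $s$.

(ii) Put $t=32(\beta+|y|/n)\le c_0$. For $|\eta|=t$, (4) gives
$$L_m(\eta)-\eta\cdot y-L_m(0)\ge nt^2\Big(\frac1{16}-\frac{15}{1024}-\frac1{32}\Big)>0.$$
So the convex function $\eta\mapsto L_m(\eta)-\eta\cdot y$ attains a finite minimum, and all its minimizers lie in $\{|\eta|<t\}$. By Fenchel duality, the minimum is $\log f_m(y)$ and the minimizers are the negatives of the supergradients.

(iii) We have $13n\beta\le an/2$. Integrating (ii) along the segment from $s$ to a mode gives $f_n(s)\ge e^{-Cn\beta^2}M_n$. Since $M_{n-k}\le e^{10n\beta^2}M_n$, both $r$ and $\tilde r$ are bounded by $B:=e^{Cn\beta^2}$.

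This bound may be very large, but the tails of $S_k$ compensate for it. If $t\ge2n\beta$, then $t\ge2\sqrt{kd}$ and $n\beta^2\le c_1t/\sqrt k$. So (3) gives
$$B^4\,\mathbb P(|S_k|\ge t)\le Ce^{-ct/\sqrt k}\qquad(t\ge2n\beta).\tag{5}$$
Since $r(y)=\tilde r(y)$ for $|y|\le an/2$, it follows that
$$\|r-\tilde r\|_4\le Ce^{-cn/\sqrt k}\le C\sqrt k/n.$$

The map $\Pi$ is $1$-Lipschitz and does not increase norms. By (ii), $\tilde r$ is therefore Lipschitz, with $|\nabla\tilde r(y)|\le C(\beta+|y|/n)\tilde r(y)$ almost everywhere. Splitting at $|y|=2n\beta$ and integrating (5),
$$\|\nabla\tilde r\|_4\le C\beta\|\tilde r\|_4+\frac{C}{n}\big\|B|S_k|\mathbf 1_{\{|S_k|\ge2n\beta\}}\big\|_4\le C\beta\|\tilde r\|_4+\frac{C\sqrt k}n\le C\beta(\|\tilde r\|_4+1).$$

Since $\mathbb Er(S_k)=1$, we have $|\mathbb E\tilde r(S_k)-1|\le C\sqrt k/n\le C\beta$. Inequality (2) for $S_k/\sqrt k$ now gives
$$\|\tilde r-1\|_4\le C\sqrt k\,\beta\,(\|\tilde r\|_4+1).$$
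As $\tilde r$ is bounded and $\sqrt k\beta\le c_1$, this forces $\|\tilde r\|_4\le2$. The two remaining estimates follow. ∎

The next lemma improves (i) by a factor $\sqrt k$ in its dependence on $\delta$.

**Lemma 6.** *There is a universal $C_1$ such that, under the assumptions of Lemma 5, every mode $s$ of $f_n$ satisfies*
$$\frac{|s|}n\le C_1\Big(\frac\delta{\sqrt k}+\sqrt k\,\varepsilon\Big).$$

*Proof.* We may assume $|s|\ge2$. Put $v=s/|s|$ and $s_t=s-tv$ for $0\le t\le1$. Lemma 5(iii) applies at each $s_t$. Call the corresponding functions $r_t$ and $\tilde r_t$, and define
$$F(t)=\mathbb Ef_{n-k}(\Pi(s_t-S_k))=f_n(s_t)\,\mathbb E\tilde r_t(S_k).$$
Since $s$ is a mode and $|\mathbb E\tilde r_t(S_k)-1|\le C\sqrt k/n$,
$$F(1)-F(0)\le CM_n\sqrt k/n.\tag{6}$$

The function $F$ is Lipschitz, and $F'(t)=f_n(s_t)\,\mathbb E\,\partial_v\tilde r_t(S_k)$ almost everywhere. By exchangeability, $\mathbb E[S_kr_t(S_k)]=ks_t/n$. Cauchy–Schwarz and Lemma 5(iii) then give
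$$\mathbb E[(v\cdot S_k)\tilde r_t(S_k)]\ge\frac{k|s|}{2n}-\frac{Ck}n.$$
By Lemma 3, the bound $\|\nabla\tilde r_t\|_2\le C\beta$, and $1/n\le\beta/\sqrt k$,
$$\mathbb E\,\partial_v\tilde r_t(S_k)\ge\frac{|s|}{2n}-\frac{C\beta}{\sqrt k}=:\lambda.$$

If $\lambda\le0$ we are done. Otherwise, Lemma 5(i) and (ii) give $f_n(s_t)\ge e^{-C\beta}M_n\ge cM_n$, so $F(1)-F(0)\ge c\lambda M_n$. By (6), $\lambda\le C\sqrt k/n\le C\sqrt k\,\varepsilon$, which proves the lemma. ∎

## 5. Deformation from the Gaussian

Fix an integer $k_0\ge16C_1^2$.

**Proposition 7.** *If $n\ge C\sqrt d$, every isotropic log-concave density satisfies $(\star_\delta)$ with $\delta=k_0\varepsilon$.*

*Proof.* Choose $C$ so that $2k_0^{3/2}\varepsilon\le c_1$. Call a log-concave density $g$, with mean $\mu$ and covariance $\Sigma$, *good* if every mode $z$ of $g_n$ satisfies
$$|\Sigma^{-1/2}(z-n\mu)|\le n\delta/2.$$
This notion is affine invariant. Since $2C_1\sqrt{k_0}\,\varepsilon\le\delta/2$, Lemma 6 with $k=k_0$ gives:

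> **(A)** An isotropic log-concave density satisfying $(\star_\delta)$ is good.

In the other direction, write $H_n^g$ and $L_n^g$ for the functions associated with $g$.

> **(B)** Suppose all tilts of $g$ are good, and $g^\eta$ exists with $\operatorname{Cov}(g^\eta)\preceq4I$ for all $|\eta|\le c_0$. Then $|H_n^g(\eta)-H_n^g(0)|\le n\delta|\eta|$ for $|\eta|\le c_0$.

Indeed, $L_n^g$ is finite and convex near this ball, and any mode of $g_n^\eta$ is a subgradient of it at $\eta$. So $H_n^g$ is locally Lipschitz, and its gradient is almost everywhere the mode of $g_n^\eta$ minus the mean of $g_n^\eta$. This vector has norm at most $n\delta$, which proves (B).

*Step 1: small perturbations.* Let $f,g$ be positive log-concave densities such that $\log(f/g)$ has oscillation at most $\alpha=d/(2n^2)$. We claim that if all tilts of $g$ are good, then so are all tilts of $f$.

The hypotheses are unchanged when the same tilt or affine map is applied to both densities. It therefore suffices to show that $f$ is good when $f$ is isotropic.

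For $|\eta|\le c_0$ we have $e^{-\alpha}\le f^\eta/g^\eta\le e^\alpha$. Consequently
$$\operatorname{Cov}(g^\eta)\preceq e^\alpha\operatorname{Cov}(f^\eta)\preceq4I,\qquad|H_n^f(\eta)-H_n^g(\eta)|\le n\alpha.$$
By (B),
$$|H_n^f(\eta)-H_n^f(0)|\le n\delta|\eta|+2n\alpha=n\delta|\eta|+d/n.$$
So $f$ is good by (A).

*Step 2: bounded perturbations of a Gaussian.* All tilts of a Gaussian density $\gamma$ are good, since mode and mean coincide. Suppose $f=\gamma e^w$ is log-concave with $w$ bounded. The densities proportional to $\gamma e^{tw}$, $0\le t\le1$, are log-concave. Finitely many applications of Step 1 along this path show that all tilts of $f$ are good.

*Step 3: approximation.* Let $f=e^{-\phi}$ be isotropic and log-concave, with $\phi$ lower semicontinuous. By (F1) and (F4), the Legendre transform of $\phi$ is finite on $\{|\eta|\le3c_0\}$. It is therefore bounded on $\{|\eta|\le2c_0\}$, so $\phi(x)\ge2c_0|x|-B$ for some $B$. For $j\ge2$ put
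$$\phi_j(x)=\max\Big\{\inf_y\big(\phi(y)+j|x-y|\big),\ |x|^2-j\Big\}.$$
These functions are convex, satisfy the same lower bound, and converge pointwise to $\phi$. Each equals $|x|^2-j$ outside a compact set. By Step 2, all tilts of the density $g^{(j)}\propto e^{-\phi_j}$ are good.

By dominated convergence, the tilts of $g^{(j)}$ converge to those of $f$ in $L^1$, in $L^2$ and in covariance, uniformly for $|\eta|\le c_0$. So (B) applies to $g^{(j)}$ for large $j$. Convergence in $L^1\cap L^2$ implies uniform convergence of the $n$-fold convolutions. Hence the conclusion of (B) passes to $f$. ∎

## 6. Proof of Theorems 1(a)–(c) and 2(a)

Let $f$ be isotropic. Apply Proposition 7 and Lemma 5 with $k=1$ and with $m$ in place of $n$. With $A=13(k_0+1)$, we obtain for all $m\ge C\sqrt d$:
$$\text{all modes of }f_m\text{ lie in }\{|z|\le A\sqrt d\},\text{ and }f_m\ge e^{-Cd/m}M_m\text{ on this ball.}\tag{7}$$
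This proves Theorem 2(a).

For Theorem 1, tilt and apply an affine map so that $P$ has the isotropic density $f$. Then either $s=0$ or $s$ is a mode of $f_n$.

**Part (a).** The total variation bound is trivial unless $k\varepsilon\le c$. In that case Proposition 7 and Lemma 5 apply, with $\beta\le(k_0+1)\sqrt k\,\varepsilon$. They give $\|r-1\|_4\le Ck\varepsilon$.

**Part (c) for the mean tilt.** By (7) and Proposition 4,
$$\rho\le M_{n-k}/f_n(0)\le e^{Cd/n}(1-k/n)^{-5d}\le(1-k/n)^{-(C+5)d}.$$

**Part (b).** Exchangeability gives $\mathbb E[X_1\cdot S_n\mid S_n=s]=|s|^2/n$. Therefore
$$\mathbb E_Q[X_1\cdot X_2]=\frac{|s|^2/n-\mathbb E_Q|X_1|^2}{n-1}.\tag{8}$$
Let $c_2$ be a small universal constant.

*Case 1: $k\varepsilon\le c_2$.* KLS gives $\operatorname{Var}_P|X_1|^2\le4\kappa d$, so (a) implies $\mathbb E_Q|X_1|^2\ge3d/4$. By (7), $|s|^2/n\le d/4$. So (8) is at most $-d/(2n)$.

Under $P^{\otimes k}$, the statistic $T=\sum_{i<j\le k}X_i\cdot X_j$ has mean $0$ and variance $\binom k2d$. Hence
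$$\|r-1\|_2\ge\frac{|\mathbb E_QT|}{\|T\|_2}\ge\binom k2^{1/2}\frac\varepsilon2\ge\frac{k\varepsilon}4.$$
By Hölder's inequality and (a), $\|r-1\|_1\ge\|r-1\|_2^3/\|r-1\|_4^2\ge ck\varepsilon$.

*Case 2: $2\varepsilon\le c_2<k\varepsilon$.* Apply Case 1 to the first $\lfloor c_2/\varepsilon\rfloor$ variables. Taking marginals does not increase total variation.

*Case 3: $2\varepsilon>c_2$.* It suffices to take $k=2$ and bound $t=d_{\rm TV}(Q,P^{\otimes2})$ below by a constant. We may assume that $t$ is smaller than a suitable universal constant.

The law $Q$ is log-concave. For a polynomial $p$ of degree at most two, (F3) and the Paley–Zygmund inequality give $Q(|p|\ge\frac12\|p\|_{L^2(Q)})\ge c$. This event has $P^{\otimes2}$-probability at least $c/2$, so $\|p\|_{L^2(Q)}\le C\|p\|_{L^2(P^{\otimes2})}$. Cauchy–Schwarz with respect to $|Q-P^{\otimes 2}|$ now gives
$$|\mathbb E_Qp-\mathbb E_{P^{\otimes2}}p|\le C\sqrt t\,\|p\|_{L^2(P^{\otimes2})}.$$
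Apply this to linear functions, to $|x_1|^2$ and to $x_1\cdot x_2$. We get
$$|s|/n\le C\sqrt t,\qquad\mathbb E_Q|X_1|^2\ge d/2,\qquad|\mathbb E_Q[X_1\cdot X_2]|\le C\sqrt{td}.$$
Then (8) yields $d/(2n)\le Ct+C\sqrt{td}$. Hence $\sqrt t\ge c\varepsilon\ge cc_2/2$. ∎

## 7. Proof of Theorems 2(b) and 1(d)

By tilting and an affine map, Theorem 2(b) reduces to the following statement for isotropic $f$ and $n\ge Cd$:
$$f_n(0)=(2\pi n)^{-d/2}\big(1+O(d/n)\big).\tag{9}$$
All implied constants are universal. As in [K], we use Fourier inversion and Gaussian concentration. The gain of a factor $d$ comes from (10) below.

*Step 1: the characteristic function.* Let $X\sim f$ and $\varphi(\xi)=\mathbb Ee^{i\xi\cdot X}$. For $|\xi|\le1$ we have $|\varphi-1|\le\frac12$, so $\psi=\log\varphi+|\xi|^2/2$ is well defined. We claim that, for $|\xi|\le1$,
$$\|\nabla^2\psi\|_{\rm HS}\le C|\xi|,\qquad|\nabla\Delta\psi|\le C\sqrt d,\qquad|\Delta^2\psi|\le Cd.\tag{10}$$

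Put $w=e^{i\xi\cdot X}/\varphi(\xi)$ and $\langle g\rangle=\mathbb E[gw]$. Put also $u=\langle X\rangle$ and $Z=|X|^2-d$. Dot products of complex vectors are bilinear. We have $|w|\le2$ and $\|w-1\|_2\le2|\xi|$, so $|u|\le2|\xi|$ by Bessel's inequality. Differentiation gives
$$\nabla^2\psi=-\mathbb E[(XX^{\mathsf T}-I)(w-1)]+uu^{\mathsf T},\qquad\Delta\psi=-\langle Z\rangle+u\cdot u.$$
By KLS, $\operatorname{Var}(X^{\mathsf T}BX)\le4\kappa\|B\|_{\rm HS}^2$ for every matrix $B$. This gives the first bound in (10) by duality, and also $\|Z\|_2\le C\sqrt d$.

For a polynomial $g$ in $X$,
$$\nabla\langle g\rangle=i\big\langle(g-\langle g\rangle)X\big\rangle,\qquad\Delta\langle g\rangle=-\big\langle(g-\langle g\rangle)(Z-2u\cdot X)\big\rangle.$$
So $|\nabla\langle g\rangle|\le C\|g\|_2$ by Bessel, and $|\Delta\langle g\rangle|\le C\sqrt d\,\|g\|_2$ by Cauchy–Schwarz. Linear $g$ give $\|\nabla u\|_{\rm op}\le C$ and $|\Delta u|\le C\sqrt d$. Together with the case $g=Z$, these prove the other two bounds in (10).

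*Step 2: the central integral.* Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For a small universal $b\le\frac12$ define
$$R(x)=n\,\chi\Big(\frac{|x|^2}{b^2n}\Big)\,\psi\Big(\frac x{\sqrt n}\Big).$$
By (10), $|\psi|\le C|\xi|^3$ and $|\nabla\psi|\le C|\xi|^2$. Hence $\|\nabla^2R\|_{\rm op}\le Cb$ everywhere, and we fix $b$ so that this is at most $\frac1{10}$.

On the ball $|x|\le b\sqrt n$, (10) gives
$$\|\nabla^2R\|_{\rm HS}\le C|x|/\sqrt n,\qquad|\nabla\Delta R|\le C\sqrt{d/n},\qquad|\Delta^2R|\le Cd/n.$$
Outside the ball these three quantities are at most $Cd^2$, because each partial derivative of $R$ of order two to four is bounded by $C$. A standard Gaussian vector $G$ leaves the ball with probability at most $e^{-cn}$. So the exterior is negligible in the next three estimates.

Since $R$, $\nabla R$ and $\Delta R$ vanish at $0$, the heat equation gives
$$\mathbb ER(G)=\frac14\int_0^1(1-t)\,\mathbb E\Delta^2R(\sqrt tG)\,dt=O(d/n),$$
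$$|\mathbb E\nabla R(G)|=\frac12\Big|\int_0^1\mathbb E\nabla\Delta R(\sqrt tG)\,dt\Big|\le C\sqrt{d/n}.$$
Also $\mathbb E\|\nabla^2R(G)\|_{\rm HS}^4\le C(d/n)^2$.

The Gaussian Poincaré inequality now gives $\|\nabla R(G)\|_2\le C\sqrt{d/n}$. Applying (2) for $G$, first to $|\nabla R|$ and then to $R$, gives $\|R(G)\|_4\le C\sqrt{d/n}$.

The Maurey–Pisier inequality [P] states that $\mathbb Ee^{g(G)-\mathbb Eg(G)}\le\mathbb Ee^{\pi^2|\nabla g(G)|^2/8}$ for real $g$. The function $|\nabla R|$ is $\frac1{10}$-Lipschitz with bounded mean, so Gaussian concentration gives
$$\mathbb Ee^{2\operatorname{Re}R(G)}\le C\,\mathbb Ee^{5|\nabla R(G)|^2}\le C.$$
From $|e^z-1-z|\le|z|^2(1+e^{\operatorname{Re}z})$ and Cauchy–Schwarz we conclude that $\mathbb Ee^{R(G)}=1+O(d/n)$. The event $|G|>b\sqrt n$ contributes $O(e^{-cn})$, again by Cauchy–Schwarz. Therefore
$$(2\pi)^{-d}\int_{|\xi|\le b}\varphi^n=(2\pi n)^{-d/2}\,\mathbb E\big[e^{R(G)};\,|G|\le b\sqrt n\big]=(2\pi n)^{-d/2}\big(1+O(d/n)\big).$$

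*Step 3: the tail.* One-dimensional marginals of $X$ have variance one and uniformly bounded densities. The standard bound for such characteristic functions gives $|\varphi(\xi)|\le e^{-c}$ for $|\xi|\ge b$.

Put $j=\lfloor n/4\rfloor\ge n/8$. Plancherel's theorem, Proposition 4 and (F2) give
$$(2\pi)^{-d}\int_{|\xi|>b}|\varphi|^n\le e^{-cn/2}\int f_j^2\le e^{-cn/2}M_j\le e^{-cn/2}\,8^{5d}e^df_n(0)\le e^{-cn/4}f_n(0)$$
for $n\ge Cd$. Fourier inversion proves (9). ∎

**Proof of Theorem 1(d).** Normalize as in Section 6, so that $|s|\le A\sqrt d$. The function $r$ is continuous, and $0$ is interior to the support of $f_k$. Hence
$$\frac{f_{n-k}(s)}{f_n(s)}\le\rho(Q,P^{\otimes k})\le\frac{M_{n-k}}{f_n(s)}.$$
By (7) and (9), both $f_m(s)$ and $M_m$ equal $(2\pi m)^{-d/2}(1+O(d/m))$ for $m\in\{n-k,n\}$. ∎

## 8. Consequences

**Finite de Finetti theorem.** Let $(Y_1,\dots,Y_n)$ have a density of the form $g(y_1+\dots+y_n)\prod_i f(y_i)$, with $f$ log-concave and $g\ge0$ arbitrary. Given that the sum equals $s$, the first $k$ variables have law $Q_{n,k,s}$. Let $P_s$ be the mode tilt whose parameter has least norm, and let $\nu$ be the law of the sum. Put $\bar P_k=\int P_s^{\otimes k}\,\nu(ds)$. Integrating Theorem 1 gives
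$$d_{\rm TV}\big(\mathcal L(Y_1,\dots,Y_k),\bar P_k\big)\le C\sqrt d\,\frac kn,\qquad\mathcal L(Y_1,\dots,Y_k)\le\Big(1-\frac kn\Big)^{-5d}\bar P_k.$$

**Beta and gamma laws.** Take $f$ to be a gamma density of shape $\alpha\ge1$, and $s=1$. The mean tilt has rate $n\alpha$ and the mode tilt has rate $n\alpha-1$. These are exactly the canonical rate $a+b$ and the optimal rate $a+b-1$ found in [DSW] for approximating $\mathrm{Beta}(a,b)$. Theorem 1(d) shows that their factor $(1-\delta)^{-1/2}$ is universal, with one such factor per dimension of the sufficient statistic.

**Doubly stochastic matrices.** The rows of a uniform $n\times n$ doubly stochastic matrix are independent uniform points of the simplex, conditioned on their sum. Here $d=n-1$ and the mean tilt is trivial. Thus, for $2\le k<n$, the total variation distance between the first $k$ complete rows and independent uniform rows is of exact order
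$$\min\{1,k/\sqrt n\}.$$
It tends to zero if and only if $k=o(\sqrt n)$. Chatterjee, Diaconis and Sly [CDS] proved asymptotic independence of the entries of a $k\times k$ corner for $k=O(\sqrt n/\log n)$, and bounded the density ratio for a fixed number of rows.

Theorem 1 applies equally to $n\times p$ nonnegative matrices, $p\ge2$, with unit row sums and arbitrary positive column sums totalling $n$. The distance to the tilted product law is then of order $\min\{1,\sqrt p\,k/n\}$.

**Haar orthogonal matrices.** Let $p\le k\le n/4$, and put $N=\lfloor n/(2k)\rfloor$ and $\ell=n/N\ge k+p$. The $p\times p$ Wishart law with $\ell$ degrees of freedom is log-concave in dimension $p(p+1)/2$. Take $N$ independent copies. Write the first as $Z^{\mathsf T}Z+W$, where $Z$ is a $k\times p$ standard Gaussian matrix and $W$ is an independent Wishart matrix with $\ell-k$ degrees of freedom.

Given that the copies sum to $nI$, the matrix $Z$ is distributed as $\sqrt n$ times a $k\times p$ corner of a Haar orthogonal $n\times n$ matrix. Theorem 1(a), applied to one of the $N$ copies, bounds its distance from the Gaussian law by $Cpk/n$. This recovers the sharp range $pk=o(n)$ of [JM, St] without computing the density of the corner.
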